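# Persuading an audience that shares its messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender persuades many receivers through private signals, and each receiver also sees the signals of up to $k$ others. I determine how much these leaks cost the sender in the cases left open by Haghtalab, Qiao and Yang (2025). If each receiver sees $k$ random signals, the worst-case loss is a factor of exactly $k+1$, whereas the best known bound was exponential in $k$. Rich signals are essential: with action recommendations, or any fixed alphabet, the factor is about $2^{k+1}$ in large audiences. If the number of leaks is known only to within $r$, the factor for supermodular payoffs is $k\cdot 2^{\Theta(r)}$. I also obtain tight bounds, valid for all signaling schemes, when $k$ receivers broadcast their signals or pool them in a clique.

**Keywords** Bayesian persuasion · Private signals · Information leakage · Secret sharing

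**JEL classification** D82 · D83 · D85

&nbsp;

Customers forward the offers they receive. Members of a committee compare what a lobbyist told each of them. A sender who tailors her messages should therefore expect each listener to see a few that were meant for someone else. This paper asks how much of the value of private persuasion survives. I find that the answer depends on whether the sender knows *how many* messages each listener will see. If she does, her loss is at most linear in that number, even when she has no idea which messages they will be.

Consider a seller (she) facing three buyers (he) who demand different amounts of evidence. Each buyer will see his own message and exactly one other. The seller assigns a code word in $\{0,1,2\}$ to each pair of buyers. She splits the word into two random numbers that add up to it modulo 3, and gives one to each member of the pair. Each buyer can then read exactly one word.

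If the product is good, a fair coin decides whether all words equal 1 or all equal 2. If it is bad, then with probability one half all words equal 0. Otherwise, she draws the set of buyers she would have misled in the absence of leaks. A pair gets the word 2 if its more demanding member is in that set, 1 if only its other member is, and 0 otherwise. The word 2 convinces both members, and the word 1 convinces the less demanding one. So the seller keeps half of her private value, whoever shares with whom.

I work in the model of Haghtalab, Qiao and Yang (2025), henceforth HQY. They measure the cost of leaks by the ratio of the sender's private value to her value when receivers best respond to everything they see. I call this ratio the *price* of leakage. They consider four models of random leaks and two classes of payoffs. The table lists the entries of their classification that lacked matching bounds. A dagger marks a lower bound that they prove only for a restricted class of "prefix-based" schemes.

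| Leaks | Payoffs | HQY | This paper |
|---|---|---|---|
| $k$-Erdős–Rényi | supermodular | $O(\min\{2^k,n\})$ | exactly $k+1$; $\Theta(2^k)$ for direct schemes and large $n$ |
| $k$-Erdős–Rényi | XOS | $O(k)$ | exactly $k+1$ |
| $k$-broadcast | supermodular | $O(k)$, $\Omega(k)^\dagger$ | $\Theta(k)$ |
| $k$-broadcast | XOS | $O(k)$ | $\Theta(k)$ |
| $k$-clique | supermodular | $O(k)$, $\tilde\Omega(k)^\dagger$ | $\Theta(k/\log\log k)$ for $n\ge k^3$ |

The seller's scheme extends to every $k$ and every monotone payoff, and its guarantee is optimal (Theorem 4). The guarantee cannot be approached with a fixed number of signals per receiver (Theorem 5). Restricting attention to action recommendations, which is harmless without leaks, can thus cost an exponential factor.

The scheme relies on the number of leaks. A buyer who sees no other message learns nothing, and one who sees both can check the words against each other. I show that some such fragility is unavoidable. If the number of leaks lies between $k-r$ and $k$, the worst-case price is polynomial in $k$ if and only if $r=O(\log k)$ (Theorem 6). Section 4 treats broadcasts and cliques. Section 5 shows that knowing the network does not remove the exponential loss, and that signals of polynomial length suffice for the linear guarantee when payoffs are supermodular.

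The commitment framework comes from Kamenica and Gentzkow (2011), and the private benchmark from Arieli and Babichenko (2019). Dughmi and Xu (2017) study the gap between private and public signals. HQY is the closest paper. Besides the results in the table, they prove a $\Theta(\min\{2^k,n\})$ bound under a stricter requirement, namely that recommendations be obeyed after every leak. They also observe that indirect schemes can outperform direct ones. My lower bounds require no obedience.

Kerman and Tenev (2021) and Kerman, Tenev and Zabarnyi (2025) study receivers who observe their neighbors on a known network. Secret sharing has been used for persuasion by Babichenko, Talgam-Cohen, Xu and Zabarnyi (2022), where the sender knows who observes each channel. Sharing a separate secret within every group of a given size is a familiar cryptographic device; see Beimel, Gabizon, Ishai and Kushilevitz (2016). My contributions are the choice of the secrets and the lower bounds.

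## 1. Model

There is a sender and a set of receivers $N=[n]=\{1,\dots,n\}$. The state $\omega\in\{0,1\}$ equals 1 with probability $\lambda\in(0,1)$. Each receiver either adopts or rejects. The sender's payoff is $V(S)$, where $S$ is the set of adopters, $V$ is monotone, and $V(\emptyset)=0<V(N)$.

The payoff is *supermodular* if $V(S)+V(S')\le V(S\cup S')+V(S\cap S')$ for all $S,S'$. It is *XOS* if it is a maximum of nonnegative additive functions. Additive payoffs belong to both classes.

The sender commits to a *scheme*. It consists of a finite signal set for each receiver and a distribution $\mu_\omega$ over signal profiles $s=(s_1,\dots,s_n)$ for each state. A scheme is *direct* if all signals are binary.

Receiver $i$ has a *persuasion level* $\theta_i$, with $1\ge\theta_1\ge\dots\ge\theta_n\ge0$. He adopts when the likelihood ratio of state 0 to state 1 is at most $\theta_i$. For $I\subseteq N$, let $\mu^I_\omega$ be the distribution of $s_I=(s_i)_{i\in I}$, and let
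$$A(I,\theta)=\{s:\ \mu_0^I(s_I)\le\theta\,\mu_1^I(s_I)\}.$$

### 1.1. Leaks

A *leakage pattern* gives each receiver a *view* $I_i\ni i$. He observes $I_i$ and $s_{I_i}$, so he sees $|I_i|-1$ leaked signals. He adopts if and only if $s\in A(I_i,\theta_i)$. The pattern is drawn independently of the state and the signals, from a distribution that the sender knows. For $1\le k<n$, I consider three distributions from HQY.

- *$k$-Erdős–Rényi.* Each receiver independently sees a uniformly random set of $k$ others.
- *$k$-broadcast.* Everyone sees the same uniformly random set of $k$ receivers.
- *$k$-clique.* The members of a uniformly random set of $k$ receivers see each other, and nobody else sees a leak.

Arieli and Babichenko (2019) show that the sender's value without leaks is
$$U^*=\lambda V(N)+(1-\lambda)\max\big\{\mathbb E\,V(S):\ \Pr(i\in S)\le\theta_i\text{ for all }i\big\},\tag{1}$$
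where the maximum is over random sets $S$. They also show that, for supermodular $V$, it is attained by the random prefix $S=[J]$ with $\Pr(J\ge i)=\theta_i$.

Let $U$ be the supremum of the sender's expected payoff with leaks. The *price* is $U^*/U$; HQY call it the price of robust downstream utility. The *price with $q$ signals* is defined in the same way, using only schemes with at most $q$ signals per receiver. The *worst-case price* for a class of payoffs is the supremum over $\lambda$, $\theta$, and $V$ in the class, holding $n$ and the leakage distribution fixed.

## 2. What a group of signals can reveal

Three lemmas underlie the results. All proofs appear in the appendix.

The first lemma says that the signals of a group have a single budget of credibility, which must be divided among the different persuasion levels.

**Lemma 1.** *Let $E$ be an event that depends only on $s_I$. Then*

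*(i) $\mu_0(E\cap A(I,\theta))\le\theta\,\mu_1(E)$ for all $\theta\ge0$;*

*(ii) $\sum_{j\in\mathbb Z}\eta^{-j}\mu_0(E\cap A(I,\eta^j))\le\mu_1(E)/(1-\eta)$ for all $\eta\in(0,1)$.*

The second says that the sender can address all groups of one size separately, even though they overlap.

**Lemma 2.** *Fix $a\ge1$. Take finite-valued random variables $b_i$ for $i\in N$, and $t_B$ for $B\subseteq N$ with $|B|=a$, having any joint distribution with the state. There is a scheme under which, for every $I$, the likelihood ratio of $s_I$ equals that of $\big((b_i)_{i\in I},(t_B)_{B\subseteq I}\big)$.*

I call $t_B$ the *secret* of $B$. Unless stated otherwise, the $b_i$ are constant.

The third lemma is combinatorial. It describes a search for an unknown level $j$ that begins with $a$ fixed comparisons and continues with $r$ steps of bisection.

**Lemma 3.** *Let $a\ge1$, $r\ge0$ and $L=(a+1)2^r-1$. There are sets $T_\ell,P_j\subseteq[L]$, for $\ell,j\in[L]$, such that*

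*(i) $\ell\in T_\ell$, $|T_\ell|=a$, $j\in P_j$ and $|P_j|=a+r$;*

*(ii) $T_\ell\subseteq P_j$ whenever $\ell\in P_j$;*

*(iii) for all $j<j'$, some $\ell\in P_j\cap P_{j'}$ satisfies $j<\ell\le j'$.*

*Example 1.* Let $a=1$ and $r=2$. Then $P_3=\{4,2,3\}$ and $P_5=\{4,6,5\}$. Suppose there is one receiver at each of the seven levels, and that his signal reveals whether the sender is trying to persuade him. Someone who sees the receivers in $P_j$ can tell whether the sender is targeting exactly the first $j$ levels. The seven patterns are mutually exclusive, so their probabilities in state 1 add up to at most one.

## 3. Randomly shared messages

### 3.1. A known number of leaks

**Theorem 4.** *For every monotone $V$, there is a scheme that earns at least $U^*/(k+1)$ under every pattern in which each receiver sees exactly $k$ leaked signals. In the $k$-Erdős–Rényi model, the worst-case price is exactly $k+1$ for every $n>k$. This holds for additive, supermodular, XOS and general monotone payoffs.*

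The scheme generalizes the seller's. The lower bound comes from symmetry. The owner of a view is equally likely to be any of its $k+1$ members. If their persuasion levels are far apart, Lemma 1 forces the sender to split her budget among them.

### 3.2. The cost of simple signals

**Theorem 5.** *Consider the $k$-Erdős–Rényi model and let $q\ge2$. For every monotone $V$, the price with $q$ signals is at most $2^{k+1}+1$. There is an absolute constant $C$ such that, for $\gamma\in(0,1)$ and $n\ge(q2^k/\gamma)^{Ck}$, the worst-case price with $q$ signals for supermodular payoffs is at least $2^{k+1}-1-\gamma$.*

The upper bound is the subsampling argument of HQY with an explicit constant. The lower bound shows that their method is essentially optimal among direct schemes, and that no fixed alphabet improves on it in large audiences. The reason is that short signals cannot conceal their meaning. If almost every group of similar receivers can tell whether it is being targeted, then almost every individual signal reveals this too. The logic of Example 1 then applies.

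### 3.3. An uncertain number of leaks

Call a leakage distribution *independent* if the views are independent across receivers and, conditional on its size, each view is uniform among the sets that contain its owner.

**Theorem 6.** *Let $0\le r\le k$.*

*(i) For supermodular $V$, there is a scheme that earns at least $U^*/((k+1)4^r+1)$ under every pattern in which each receiver sees between $k-r$ and $k$ leaked signals.*

*(ii) Fix $p,\gamma>0$ and let $n$ be sufficiently large. Take any independent leakage distribution under which each receiver sees exactly $k-r$ leaks with probability at least $p$, and exactly $k$ leaks with probability at least $p$. The worst-case price for supermodular payoffs is at least $(k-r+2)2^r-1-\gamma$.*

Since $k-r+2\ge(k+2)/(r+1)$, both bounds have the form $k\cdot2^{\Theta(r)}$, up to a constant factor.

Part (ii) places no restriction on signals or on the probabilities of other view sizes. Suppose, for instance, that each signal leaks to each other receiver independently with probability $c/n$. Taking $r=k$ arbitrarily large shows that the worst-case price diverges as $n\to\infty$, for every $c>0$.

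## 4. Broadcasts and cliques

### 4.1. Broadcasts

HQY prove that direct schemes achieve a price of $O(k)$ in the $k$-broadcast model, for both supermodular and XOS payoffs. No scheme can improve on this order.

**Proposition 7.** *In the $k$-broadcast model, the worst-case price for additive payoffs is at least $(k+1)n/(n+1)\ge k$.*

### 4.2. Cliques

For cliques, the $O(k)$ bound of HQY can be improved, but only slightly.

**Theorem 8.** *In the $k$-clique model, the worst-case price for supermodular payoffs is $\Theta(k/\log\log k)$ as $k\to\infty$, uniformly over $n\ge k^3$.*

The double logarithm has the following source. The sender gains when the clique contains none of the most demanding receivers she is targeting. She can use the clique's secret to spend her credibility on those occasions. However, the receivers outside the clique need individually meaningful signals. Those signals reveal her target to the clique, to within about $\log k$ halvings of the persuasion level. She thus has about $\log k$ chances to find a level that the clique has missed. They stop being useful once the clique has about $\log\log k$ members per level.

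## 5. Extensions

### 5.1. A known network

Knowing the pattern does not protect the sender when different receivers see different numbers of leaks.

**Proposition 9.** *Let $h=\min\{k,\lfloor\log_2(n/2+1)\rfloor\}$. There is a deterministic pattern, with at most $k$ leaks per receiver, whose worst-case price for supermodular payoffs is at least $2^h-1$.*

This matches the $O(\min\{2^k,n\})$ upper bound of HQY. Their exponential lower bound therefore persists even if the sender knows the network, uses arbitrary signals, and does not insist on obedience.

### 5.2. Shorter signals

The scheme behind Theorem 4 sends $\binom{n-1}{k}$ numbers to each receiver. For supermodular payoffs it can be compressed with the ad hoc summation protocol of Beimel, Ishai and Kushilevitz (2017).

**Proposition 10.** *For supermodular $V$, the guarantee of Theorem 4 can be achieved with signals of $O(n\log n)$ bits, whatever the value of $k$.*

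## 6. Closing remarks

A sender who knows how many messages each receiver will see can write messages that have meaning only in groups of that size. Her loss then comes from not knowing which member of a group is reading, and it is linear in the size of the group. When smaller groups must also understand their messages, larger groups can run consistency checks, and the loss becomes exponential.

Some quantitative questions remain. The base of the exponential in Theorem 6 lies between 2 and 4. Theorems 5 and 8 concern large audiences, and I have not determined the price for every intermediate $n$. For direct schemes in the clique model, the price lies between the orders $k/\log\log k$ and $k$.

## Appendix A. Proofs

Write $U_0$ for a scheme's expected payoff conditional on state 0. For fixed $\theta$, it does not depend on $\lambda$. Letting $\lambda\to0$ shows that the worst-case price is at least the maximum in (1) divided by $\sup U_0$. All the lower bounds use this observation. I write $\Pr_\omega$ for probability conditional on the state.

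### A.1. What a group of signals can reveal

**Proof of Lemma 1.** For (i), sum the inequality defining $A(I,\theta)$ over the relevant values of $s_I$. For (ii), fix a value $z$ of $s_I$ in $E$. It contributes $\eta^{-j}\mu_0^I(z)$ to the $j$-th term if that number is at most $\mu_1^I(z)$, and nothing otherwise. These contributions form a geometric series with sum at most $\mu_1^I(z)/(1-\eta)$. ∎

**Proof of Lemma 2.** Encode the secrets in a finite cyclic group. Independently for each $B$, draw shares $(y_{B,i})_{i\in B}$ uniformly subject to $\sum_i y_{B,i}=t_B$. Send receiver $i$ the value $b_i$ and his shares.

Condition on the state and on all the $b_i$ and $t_B$. If $B\subseteq I$, the shares of $B$ are uniform with sum $t_B$. Otherwise, the shares of $B$ held by $I$ are independent and uniform. Hence $((b_i)_{i\in I},(t_B)_{B\subseteq I})$ is a function of $s_I$, and conditional on it the distribution of $s_I$ does not depend on the state. ∎

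**Proof of Lemma 3.** Let $Q=\{2^r,2\cdot2^r,\dots,a2^r\}$ and
$$P_j=Q\cup\big\{2^{e+1}\lfloor j/2^{e+1}\rfloor+2^e:\ 0\le e<r\big\}.$$
Let $T_\ell=Q$ if $\ell\in Q$, and $T_\ell=\{\ell\}\cup(Q\setminus\{2^r\})$ otherwise.

The element of $P_j$ indexed by $e$ lies in $[L]$ and is an odd multiple of $2^e$. So $|P_j|=a+r$. If $j\notin Q$, then $j$ is an odd multiple of some $2^e$ with $e<r$, and it equals the element indexed by $e$. This gives (i), and (ii) is immediate.

For (iii), if $\lfloor j/2^r\rfloor<\lfloor j'/2^r\rfloor$, take $\ell=2^r\lfloor j'/2^r\rfloor$. Otherwise, take the element indexed by the highest binary digit in which $j$ and $j'$ differ. ∎

### A.2. Linear bounds

**Proof of Theorem 4.** Let $S$ attain the maximum in (1). Apply Lemma 2 with $a=k+1$, and define the secret of $I=\{i_1<\dots<i_{k+1}\}$ as follows.

- In state 1, draw $T$ uniformly from $[k+1]$ and set every secret equal to $T$.
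- In state 0, with probability $1/(k+1)$, draw $S$ and set $t_I=\max\{t:i_t\in S\}$ for every $I$, where $\max\emptyset=0$. With the remaining probability, set every secret to 0.

For $t\ge1$,
$$\Pr\nolimits_0(t_I=t)\le\frac{\Pr(i_t\in S)}{k+1}\le\theta_{i_t}\Pr\nolimits_1(t_I=t).$$
So any of $i_1,\dots,i_t$ adopts when his view is $I$ and $t_I=t$. In state 0, whenever $S$ is drawn, all its members adopt. In state 1, everyone adopts when $T=k+1$. By monotonicity, the scheme earns at least $U^*/(k+1)$.

For the lower bound, let $\theta_i=\eta^i$ and $V(S)=\sum_{i\in S}\eta^{-i}$. The maximum in (1) equals $n$. For every scheme and every $I$, Lemma 1(ii) gives
$$\sum_{i\in I}\eta^{-i}\mu_0(A(I,\eta^i))\le\frac1{1-\eta}.\tag{2}$$
Therefore
$$U_0=\binom{n-1}{k}^{-1}\sum_{|I|=k+1}\ \sum_{i\in I}\eta^{-i}\mu_0(A(I,\eta^i))\le\frac{n}{(k+1)(1-\eta)}.$$
Let $\eta\to0$. ∎

**Proof of Proposition 7.** Use the same instance. The broadcasters all have the same view, so by (2) they contribute at most $1/(1-\eta)$ to $U_0$. The other receivers contribute
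$$\binom nk^{-1}\sum_{|I|=k+1}\ \sum_{i\in I}\eta^{-i}\mu_0(A(I,\eta^i))\le\frac{n-k}{(k+1)(1-\eta)}.$$
Hence $U_0\le(n+1)/((k+1)(1-\eta))$. Let $\eta\to0$. ∎

**Proof of Proposition 10.** Take $S$ to be a prefix, so that the secret in the proof of Theorem 4 is $t_I=|S\cap I|$ whenever $S$ is drawn. In state 0, let $\Delta=0$, and let $z$ be the indicator vector of $S$ if $S$ is drawn and zero otherwise. In state 1, let $z=0$ and $\Delta=T$. In both states, $t_I=\Delta+\sum_{i\in I}z_i$.

Work modulo a prime in $(n,2n]$. Draw $y_1,\dots,y_n$ uniformly subject to $\sum_j y_j=\Delta$. As in Shamir (1979), draw independent uniform polynomials $F_j$ of degree at most $k$ with $F_j(0)=y_j$. Send receiver $i$ the $n$ values $z_i+y_i$ and $F_j(i)$, $j\ne i$.

Let $|I|=k+1$. For $j\notin I$, the view $I$ determines $F_j$, and these polynomials are independent and uniform. For $j\in I$, it contains only $k$ values of $F_j$, which are uniform and independent of everything else observed. Conditional on these data, $(z_i+y_i)_{i\in I}$ is uniform subject to having sum $t_I-\sum_{j\notin I}y_j$. So $s_I$ has the same likelihood ratio as $t_I$. ∎

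### A.3. Exponential bounds

**Proof of the upper bound in Theorem 5.** Let $\beta=1/(2^{k+1}+1)$, and let $S$ attain the maximum in (1). In state 1, send all ones with probability $\beta$, and independent fair bits otherwise. In state 0, send the indicator of $S$ with probability $\beta$, and all zeros otherwise.

Any observation of $k+1$ signals with $s_i=1$ has probability at most $\beta\theta_i$ in state 0, and at least $(1-\beta)2^{-k-1}=\beta$ in state 1. So every receiver whose signal is 1 adopts, and the scheme earns at least $\beta U^*$. ∎

**Proof of Theorem 6(i).** Let $\beta=1/((k+1)4^r+1)$ and apply Lemma 2 with $a=k-r+1$.

In state 0, with probability $\beta$, draw the optimal prefix $[J]$ and set $t_B=|B\cap[J]|$. Otherwise set all secrets to 0.

In state 1, with probability $\beta$, set all secrets to $a$. Otherwise draw $T$ uniformly from $[k+1]$ and independent fair bits $z_1,\dots,z_n$. For $B=\{e_1<\dots<e_a\}$, set
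$$t_B=\big|\{v\in[a]:\ v\le T-r,\ \text{ or }\ T-r<v\le T\text{ and }z_{e_v}=1\}\big|.$$

Fix a view $I=\{i_1<\dots<i_c\}$ with $a\le c\le a+r$. For $0\le t\le c$, say that $I$ *shows $t$* if $t_B=|B\cap\{i_1,\dots,i_t\}|$ for all $B\subseteq I$ of size $a$. These observations are distinct for different $t$. Hence, for $t\ge1$, we have $\Pr_0(I\text{ shows }t)\le\beta\theta_{i_t}$.

In state 1, suppose that $T=t$ and that $z_{i_u}=\mathbf 1[u\le t]$ for all $u\in[c]$ with $t-r<u\le t+r$. This has probability at least $(1-\beta)4^{-r}/(k+1)=\beta$. For $B\subseteq I$ we have $e_v=i_u$ for some $u$ with $v\le u\le v+r$. There are three cases.

- If $v\le t-r$, then $u\le t$ and $v$ is counted in $t_B$.
- If $v>t$, then $u>t$ and $v$ is not counted.
- Otherwise $t-r<u\le t+r$, and $v$ is counted exactly when $u\le t$.

So $I$ shows $t$.

It follows that any of $i_1,\dots,i_t$ adopts when his view is $I$ and it shows $t$. With probability $\beta$, the whole optimal prefix adopts in state 0 and everyone adopts in state 1. The scheme earns at least $\beta U^*$. ∎

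The lower bounds use a *ladder* with $L$ levels. Geometric persuasion levels of this kind are a standard way to separate private from public persuasion. Split $N$ into consecutive blocks $B_1,\dots,B_L$ whose sizes differ by at most one, so that $|B_\ell|\ge n/(2L)$. Write $B_{\le j}=B_1\cup\dots\cup B_j$. Give the members of $B_\ell$ the persuasion level $\eta^\ell$, where $0<\eta\le1/2$, and let
$$V(S)=\sum_{j=1}^L\eta^{-j}\,\mathbf 1[B_{\le j}\subseteq S].$$
This payoff is monotone and supermodular, and the maximum in (1) equals $L$.

The next lemma makes Example 1 precise. A *test* is a $\{0,1\}$-valued function of $s$, and $|\nu|$ is the total mass of a measure $\nu$.

**Lemma 11.** *Take $L$ and the sets $P_j$ from Lemma 3. For $j\in[L]$, let $I_j\subseteq N$ and let $\nu_j$ be a measure with $\nu_j\le\eta^{-j}\mu_0$. Let $\tau_1,\dots,\tau_L$ be tests such that $\tau_\ell$ depends only on $s_{I_j}$ whenever $\ell\in P_j$. Then*
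$$\sum_j|\nu_j|\le1+\sum_j\Big[\nu_j\big(A(I_j,\eta^j)^c\big)+\sum_{\ell\in P_j}\nu_j\big(\tau_\ell\ne\mathbf 1[\ell\le j]\big)\Big].$$

*Proof.* Let $E_j$ be the event that $\tau_\ell=\mathbf 1[\ell\le j]$ for all $\ell\in P_j$. It depends only on $s_{I_j}$, so Lemma 1(i) gives $\nu_j(E_j\cap A(I_j,\eta^j))\le\mu_1(E_j)$. The events $E_j$ are disjoint by Lemma 3(iii), so these bounds sum to at most 1. The bracket bounds the remaining mass of $\nu_j$. ∎

Now fix a ladder, an independent leakage distribution, and a scheme. Let $f_i(s)$ be the probability, over his view, that receiver $i$ rejects at $s$. Let $M=\ln(L\eta^{-L-1})$, and let $H(s)$ be the largest $j\in\{0,\dots,L\}$ with $\sum_{i\in B_{\le j}}f_i(s)\le M$. For $j\in[L]$, define
$$\nu_j=\eta^{-j}\mu_0(\,\cdot\,\cap\{H=j\}).$$
If $j>H(s)$, independence implies that all of $B_{\le j}$ adopts with probability at most $e^{-M}$. Such levels contribute at most $L\eta^{-L}e^{-M}=\eta$ in total. Summing the geometric weights of the other levels gives
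$$U_0\le\eta+\frac1{1-\eta}\sum_j|\nu_j|.\tag{3}$$
Call a view size $c\le k+1$ *frequent* if every receiver has a view of that size with probability at least $p$. Assume that
$$n\ge\big((2L)^{k+1}M/p+(k+1)^2L\big)/\eta.\tag{4}$$

**Lemma 12.** *Let $c$ be frequent, and let $\ell_1,\dots,\ell_c\in[L]$, with repetitions allowed. Draw $i_t$ uniformly from $B_{\ell_t}$, independently across $t$, and let $I=\{i_1,\dots,i_c\}$. For $\ell\in\{\ell_1,\dots,\ell_c\}$, let $\tau=\mathbf 1[s\in A(I,\eta^\ell)]$. Then, for every $j\in[L]$,*
$$|\nu_j|\le2\qquad\text{and}\qquad\mathbb E_I\,\nu_j\big(\tau\ne\mathbf 1[\ell\le j]\big)\le2\eta.$$

*Proof.* Assume $\ell=\ell_1$. If $\ell>j$, Lemma 1(i) gives $\nu_j(\tau=1)\le\eta^{\ell-j}\le\eta$.

Suppose $\ell\le j$, and fix $s$ with $H(s)=j$. The draws fail to be distinct with probability at most $c^2L/n$. Conditional on having a view of size $c$, receiver $i$ rejects with probability at most $f_i(s)/p$. So at most $n^{c-1}f_i(s)/p$ tuples of distinct receivers begin with $i$ and form a view at which he rejects. Each tuple is drawn with probability at most $(2L/n)^c$. Summing over $i\in B_\ell$ and using (4),
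$$\Pr\nolimits_I(\tau(s)=0)\le\frac{(2L)^cM}{pn}+\frac{c^2L}{n}\le\eta.$$
The expected error is thus at most $\eta|\nu_j|$.

Finally, apply this bound with $\ell_1=\dots=\ell_c=j$. Together with Lemma 1(i), it gives $(1-\eta)|\nu_j|\le\mathbb E_I\,\nu_j(A(I,\eta^j))\le1$. Hence $|\nu_j|\le2$. ∎

**Proof of Theorem 6(ii).** Use Lemma 3 with $a=k-r+1$, so that $L=(k-r+2)2^r-1$. Both $a$ and $a+r$ are frequent. Draw one representative $i_\ell$ uniformly from each block, independently. Let
$$I_j=\{i_t:t\in P_j\},\qquad\tau_\ell=\mathbf 1\big[s\in A(\{i_t:t\in T_\ell\},\eta^\ell)\big].$$
By Lemma 3(ii), Lemma 11 applies to every draw. By Lemmas 3(i) and 12, each of its error terms has expectation at most $2\eta$. Hence $\sum_j|\nu_j|\le1+2\eta L(k+2)$.

Choose $\eta$ small and then $n$ as in (4). By (3), $\sup U_0$ is at most a number arbitrarily close to 1, while the maximum in (1) is $L$. ∎

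**Proof of the lower bound in Theorem 5.** Use Lemma 3 with $a=1$ and $r=k$, so that $L=2^{k+1}-1$. The size $c=k+1$ is frequent with $p=1$. Fix a scheme with at most $q$ signals per receiver.

*Step 1: tests based on a single signal.* Fix $\ell$ and $1\le j<\ell\le j'\le L$. Let $I$ consist of $c$ independent uniform draws from $B_\ell$, and let $\tau$ be the test of Lemma 12. If $s_I=s'_I$, then $\tau(s)=\tau(s')$, so either $\tau(s)=1$ or $\tau(s')=0$. By Lemma 12,
$$\mathbb E_I\,(\nu_j\otimes\nu_{j'})(s_I=s'_I)\le8\eta.$$
The left side equals $\int\alpha^c\,d(\nu_j\otimes\nu_{j'})$, where $\alpha(s,s')$ is the fraction of $B_\ell$ on which $s$ and $s'$ agree. The product measure has mass at most 4, so Hölder's inequality gives
$$\int\alpha\,d(\nu_j\otimes\nu_{j'})\le4(2\eta)^{1/c}.$$
Let $\nu^-=\sum_{j<\ell}\nu_j$ and $\nu^+=\sum_{j\ge\ell}\nu_j$. There are at most $L^2/4$ pairs $(j,j')$. So, for $i$ uniform in $B_\ell$,
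$$\mathbb E_i\sum_\sigma\nu^-(s_i=\sigma)\,\nu^+(s_i=\sigma)\le L^2(2\eta)^{1/c},$$
where $\sigma$ ranges over the signals of $i$.

Let $\tau^{(i)}$ be the test that equals 1 at $s_i=\sigma$ exactly when $\nu^+(s_i=\sigma)\ge\nu^-(s_i=\sigma)$. Its total error is
$$\sum_j\nu_j\big(\tau^{(i)}\ne\mathbf 1[\ell\le j]\big)=\sum_\sigma\min\{\nu^-(s_i=\sigma),\nu^+(s_i=\sigma)\}.$$
A minimum is at most a geometric mean. By the Cauchy–Schwarz and Jensen inequalities, the expected total error is therefore at most $\zeta=L\sqrt q\,(2\eta)^{1/(2c)}$.

*Step 2: the search.* Draw independent uniform representatives $i_\ell\in B_\ell$. Apply Lemma 11 with $\tau_\ell=\tau^{(i_\ell)}$ and $I_j=\{i_t:t\in P_j\}$, and take expectations. Step 1 and Lemma 12 give
$$\sum_j|\nu_j|\le1+L\big(2\eta+(k+1)\zeta\big).$$
Take $\eta=(\gamma/(q2^k))^{C'k}$, with $C'$ a large absolute constant. Then (3) gives $U_0\le1+\gamma/L$, so the worst-case price with $q$ signals is at least $L-\gamma$. Since $M=O(L\log(1/\eta))$, condition (4) holds for $n\ge(q2^k/\gamma)^{Ck}$ when $C$ is large enough. ∎

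**Proof of Proposition 9.** Use Lemma 3 with $a=1$ and $r=h-1$, so that $L=2^h-1$ and $2L\le n$. Build a ladder on $2L$ receivers, with $B_\ell=\{u_\ell,w_\ell\}$. Any other receivers are isolated, have persuasion level 0, and do not affect $V$. Each $u_\ell$ sees no leaks. Each $w_j$ sees the $h$ receivers $u_\ell$ with $\ell\in P_j$.

Redefine $H(s)$ as the largest $j$ such that all of $B_{\le j}$ adopts, and define $\nu_j$ from it as before. Then $U_0\le\sum_j|\nu_j|/(1-\eta)$.

Apply Lemma 11 with $I_j$ the view of $w_j$, and $\tau_\ell$ the indicator that $u_\ell$ adopts. Only the error terms with $\ell>j$ can be nonzero, and each is at most $\eta$ by Lemma 1(i). Hence $U_0\le(1+Lh\eta)/(1-\eta)$. Let $\eta\to0$. ∎

### A.4. Cliques

Throughout this subsection, $k$ is large, $n\ge k^3$, and $I$ denotes the random clique.

**Proof of the lower bound in Theorem 8.** Let $w=\lceil2\log_2k\rceil$. Let $L$ be the largest multiple of $w$ for which $\rho=k/L$ is at least $16\ln(4w)$. Then $L=\Theta(k/\log\log k)$. Take the ladder with $\eta=1/2$, but omit the terms $j\le2w$ from $V$. The maximum in (1) equals $L-2w$. I show that every scheme has $U_0\le21$.

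Group the blocks into consecutive *windows* $W_1,W_2,\dots$ of $w$ blocks each. Call receiver $i$ *willing* at $s$ if $s\in A(\{i\},\theta_i)$. Let $D_j$ be the event that at most $k$ members of $B_{\le j}$ are unwilling. If all of $B_{\le j}$ adopts, then $D_j$ holds. On $D_j$, at least half of $B_j$ is willing. So Lemma 1(i) and Markov's inequality give
$$2^j\mu_0(D_j)\le2.\tag{5}$$

*Step 1: atypical cliques.* Call $I$ *regular* if it has at least $w\rho/4$ members in every window. The expected number in a window is at least $w\rho/2$. The Chernoff bound $\Pr(X\le\mathbb EX/2)\le e^{-\mathbb EX/8}$ holds for sampling without replacement (Hoeffding, 1963). Hence $I$ is irregular with probability at most $ke^{-w\rho/16}\le1/k$. By (5), irregular cliques contribute at most $2L/k\le2$ to $U_0$.

*Step 2: the clique can locate the window.* For $g\ge3$, let $E_g$ be the event that some member of $I\cap W_{g-2}$ is willing and no member of $I$ in $W_{g+2},W_{g+3},\dots$ is willing. This event depends only on $s_I$. The events $E_g$ and $E_{g'}$ are disjoint when $|g-g'|\ge4$, so
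$$\sum_g\mu_1(E_g)\le4.\tag{6}$$

Let $B_j\subseteq W_g$, let $I$ be regular, and suppose $s\in D_j\setminus E_g$. One of two things must happen.

- The clique contains one of the at most $k$ unwilling members of $B_{\le j}$. For each $s\in D_j$, this has probability at most $k^2/n\le1/k$.
- A member of the clique with persuasion level at most $2^{-j-w}$ is willing. For each $I$, this has $\mu_0$-probability at most $k2^{-j-w}\le2^{-j}/k$.

By (5), these cases contribute at most $3/k$ for each level $j$, and at most 3 in total.

*Step 3: the remaining payoff.* Let $R_g=W_{g-1}\cup W_g$. Let $\Gamma_g$ be the length of the longest run of consecutive blocks in $R_g$ that ends in $W_g$ and contains no member of $I$, with $\Gamma_g=0$ if there is none.

Suppose $I$ is regular, $B_j\subseteq W_g$, and all of $B_{\le j}$ adopts. The last member of $I\cap B_{\le j}$ has persuasion level at most $2^{\Gamma_g-j}$, so $s\in A(I,2^{\Gamma_g-j})$. By Lemma 1(ii), the payoff from the levels in $W_g$ on the event $E_g$ is at most
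$$\sum_j2^j\mu_0\big(E_g\cap A(I,2^{\Gamma_g-j})\big)\le2^{\Gamma_g+1}\mu_1(E_g).$$

Condition on $I\setminus R_g$. This determines the event $E_g$ and the number $K=|I\cap R_g|$, and leaves $I\cap R_g$ uniform among the subsets of $R_g$ of size $K$. Regularity requires $K\ge w\rho/4$. Any $h$ blocks make up at least a fraction $h/(4w)$ of $R_g$. So, for such $K$,
$$\Pr(\Gamma_g\ge h\mid I\setminus R_g)\le we^{-h\rho/16}\le w(4w)^{-h}.$$
The conditional expectation of $2^{\Gamma_g}$ is thus at most $1+\sum_{h\ge1}2^hw(4w)^{-h}\le2$. By (6), the remaining payoff is at most 16.

Altogether $U_0\le21$, and the worst-case price is at least $(L-2w)/21$. ∎

**Proof of the upper bound in Theorem 8.** Round each positive $\theta_i$ down to a power of $1/2$. This makes adoption harder and lowers $U^*$ by at most half. Call $j$ a *target* if $\theta_j>\theta_{j+1}$, where $\theta_{n+1}=0$. For every $y\ge0$,
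$$\sum_{\text{targets }j:\ \theta_j\le y}\theta_j\le2y.\tag{7}$$

I construct two schemes such that every target $j$ satisfies
$$\Pr\nolimits_0(\text{all of }[j]\text{ adopts})=\Omega\Big(\theta_j\,\frac{\log\log k}{k}\Big)\tag{8}$$
under at least one of them. This is enough. Writing $v_i=V([i])-V([i-1])$, the maximum in (1) is $\sum_i\theta_iv_i$, whereas monotonicity gives $U_0\ge\sum_iv_i\Pr_0(\text{all of }[i]\text{ adopts})$. Every $i$ with $\theta_i>0$ has a target $j\ge i$ with $\theta_j=\theta_i$. The sender can therefore choose uniformly among the two schemes and full revelation, and announce her choice to everyone.

*Step 1: cells and windows.* Let
$$Z=\lceil\sqrt{\ln k}\,\rceil,\qquad\Lambda=\tfrac14\ln Z-1,\qquad m=\lceil\Lambda n/k\rceil.$$
Split $N$ into consecutive *cells* of $m$ receivers, and group the cells into $G$ consecutive *windows* of $Z$ cells. The last cell and the last window may be shorter. Then $\Lambda=\Theta(\log\log k)$, $GZ=\Theta(k/\Lambda)$, and $G=k^{1-o(1)}$.

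The clique misses a given set of $u\le Zm$ receivers with probability at least $(1-2u/n)^k\ge e^{-4uk/n}$. Since $mk/n\le\Lambda+1$, it misses a given full cell with probability $\pi\ge1/Z$. It misses a given window with probability at least $Z^{-Z}=k^{-o(1)}$.

Let $\bar\theta_g$ be the persuasion level of the first receiver in window $g$. Let $h_g$ be the last receiver in that window whose level is at least $\bar\theta_g/\sqrt k$. A target $j$ in window $g$ is *shallow* if $j\le h_g$, and *deep* otherwise.

Both schemes draw a cutoff $h$ and apply Lemma 2 with $a=k$ and $b_i=\mathbf 1[i\le h]$. They share the following structure.

- In state 1, with probability $1/2$, the cutoff is $n$ and all secrets are 0. Otherwise a window $g$ is drawn uniformly and the cutoff is $h_g$.
- In state 0, at most one target is drawn. If none is drawn, the cutoff and all secrets are 0.

A receiver outside the clique learns only $b_i$. He adopts upon $b_i=1$ provided that
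$$\Pr\nolimits_0(h\ge i)\le\theta_i/2.\tag{9}$$

*Step 2: deep targets.* Let $x=\sqrt k/(4G)\le1/4$. In state 0, draw each deep target $j$ with probability $x\theta_j$, and set $h=j$. The secret of $I$ is the index of the window of $j$ if $I$ misses that window, and 0 otherwise. In state 1, when window $g$ is drawn, all secrets equal $g$. By (7), the probabilities of the targets sum to at most one and (9) holds.

Suppose a deep target $j$ in window $g$ is drawn and the clique misses that window. The clique sees the secret $g$ and the same bits as under the cutoff $h_g$. By (7), this observation has probability at most $2x\bar\theta_g/\sqrt k=\bar\theta_g/(2G)$ in state 0. It has probability $1/(2G)$ in state 1. The members of $I\cap[j]$ precede the window, so their levels are at least $\bar\theta_g$ and they adopt.

Hence all of $[j]$ adopts with probability at least $x\theta_jk^{-o(1)}=\theta_jk^{-1/2-o(1)}$. This implies (8).

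*Step 3: shallow targets.* Let $C_g(I)$ be the set of cells in window $g$ that $I$ misses, and let $K=6\pi Z$. Say that $I$ is *favorable* to a cell $c$ in window $g$ if $c\in C_g(I)$ and $|C_g(I)|\le K$.

Conditional on missing $c$, the clique misses any other full cell with probability at most $\pi$. So the conditional expectation of $|C_g(I)|$ is at most $2+\pi Z\le K/2$. By Markov's inequality, $I$ is favorable to $c$ with probability at least $\pi/2$.

Let $x=1/(4GK)$. In state 0, draw each shallow target $j$ with probability $x\theta_j$, and set $h=h_g$, where $g$ is the window of $j$. The secret of $I$ is the cell of $j$ if $I$ is favorable to that cell, and 0 otherwise. In state 1, when window $g$ is drawn, the secret of $I$ is uniform on $C_g(I)$, or 0 if that set is empty.

If a shallow target $j$ has cutoff $h_g\ge i$, then $\theta_j\le\sqrt k\,\theta_i$. So (7) gives $\Pr_0(h\ge i)\le2x\sqrt k\,\theta_i$, and (9) holds for large $k$.

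Suppose a shallow target $j$ in cell $c$ is drawn and $I$ is favorable to $c$. Let $y$ be the persuasion level of the first receiver in $c$. By (7), the clique's observation has probability at most $2xy$ in state 0. It has probability at least $1/(2GK)=2x$ in state 1. The members of $I\cap[j]$ precede $c$, so their levels are at least $y$ and they adopt.

Hence all of $[j]$ adopts with probability at least $x\theta_j\pi/2=\theta_j/(48GZ)$. Since $GZ=O(k/\log\log k)$, this proves (8). ∎
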